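\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sC}{\mathcal C}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title[Quadrics in positive characteristic]{Numerical characterisation of quadrics\\ in positive characteristic}
\author{Claude}
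\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth Fano variety of dimension $n$ and pseudoindex $n$ is a quadric, over every algebraically closed field whose characteristic does not divide $2n$. Over the complex numbers this is a theorem of Dedieu and H\"oring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Fano manifold of dimension $n$ over an algebraically closed field of characteristic $p\geq 0$. There are two classical ways of measuring how positive $-K_X$ is. The first is its divisibility. Here the extremal cases do not depend on the field: Kachi and Koll\'ar extended the theorem of Kobayashi and Ochiai \cite{KO73} to all characteristics.

\begin{introthm}[{\cite[Cor.~2]{KK00}}]\label{t:KK}
Suppose that $-K_X$ is numerically equivalent to $rH$, where $H$ is an ample Cartier divisor. If $r=n+1$, then $X\simeq\PP^n$. If $r=n$, then $X$ is a smooth quadric $Q^n\subset\PP^{n+1}$.
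\end{introthm}

The second measure is the \emph{pseudoindex}
\[
\iota_X=\min\{-K_X\cdot C \mid C\subset X \text{ is a rational curve}\},
\]
which is at most $n+1$ by Mori's theorem. A lower bound on $\iota_X$ does not provide a line bundle to work with, and the corresponding characterisation is much harder.

\begin{introthm}[\cite{CMS02, Keb02b, DH17}]\label{t:DH}
Suppose that the ground field is $\mathbb C$. If $\iota_X\geq n$, then $X\simeq\PP^n$ or $X\simeq Q^n$.
\end{introthm}

The case $\iota_X=n+1$ is due to Cho, Miyaoka and Shepherd-Barron. The case $\iota_X=n$ was stated by Miyaoka \cite{Miy04}; Dedieu and H\"oring found a gap in his argument and gave a complete proof. Our purpose is to carry their theorem to positive characteristic.

\begin{introthm}\label{t:main}
Let $X$ be a Fano manifold of dimension $n$ with $\iota_X=n$, over an algebraically closed field of characteristic $p$. If $p$ does not divide $2n$, then $X\simeq Q^n$.

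More generally, $X\simeq Q^n$ as soon as $p\neq2$ and some line bundle has degree prime to $p$ on a rational curve of anticanonical degree $n$.
\end{introthm}

One of the intermediate steps also covers the case $\iota_X=n+1$, so we obtain the whole of Theorem~\ref{t:DH} outside an explicit finite set of characteristics.

\begin{introcor}\label{c:main}
Let $X$ be a Fano manifold of dimension $n$ such that $-K_X\cdot C\geq n$ for every rational curve $C\subset X$. If $p$ does not divide $n(n+1)$, for instance if $p>n+1$, then $X\simeq\PP^n$ or $X\simeq Q^n$.
\end{introcor}

One would like to have no condition on $p$ at all. We do not achieve this; Remark~\ref{r:open} says what is left.

The closest earlier results in positive characteristic involve further or different invariants. Kachi and Koll\'ar \cite[Cor.~3]{KK00} characterise $\PP^n$ by the two conditions $\iota_X=n+1$ and $(-K_X)^n\geq(n+1)^n$. Murayama \cite{Mur18} and Zhuang \cite{Zhu17} assume that $-K_X$ has Seshadri constant at least $n+1$, respectively $n$, at some point. For threefolds there is a classification, see \cite{Tan26}. We know of no earlier characterisation of quadrics by the pseudoindex for $p>0$ and $n\geq4$.

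\subsection*{Outline of the proof}

The argument of \cite{DH17} depends on characteristic zero at both ends. It starts from the freeness of the rational curves through a general point, which fails for $p>0$ (Example~\ref{e:fermat}). It finishes with theorems of Hwang and Mok \cite{Hwa07, Mok08} on complex manifolds. In addition, Kodaira vanishing is not available to us, even for the structure sheaf of a Fano manifold \cite{WW26}. Our main technical result removes the first obstacle.

\begin{introprop}\label{p:free}
In the situation of Theorem~\ref{t:main}, suppose that $n\geq3$, and let $(x,y)\in X\times X$ be general.
\begin{enumerate}[\rm(a)]
\item The derivatives at $0$ of the morphisms $g:\PP^1\to X$ of anticanonical degree $2n$ with $g(0)=x$ and $g(\infty)=y$ are dense in $T_{X,x}$.
\item Every rational curve through $x$ is free.
\end{enumerate}
\end{introprop}

For (a) we exclude cusps at $x$, by taking the logarithmic derivative of a section of a line bundle along a curve of cusps. For (b) we slide a curve of degree $2n$, with two of its points fixed, along the given rational curve. Its tangent direction then traces out a line bundle of non-negative degree.

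Next we follow \cite{DH17}: we compute the class of the divisor $\sV\subset\PP(\Omega_X)$ of tangent directions to minimal rational curves, and deduce that its fibres over $X$ have degree at most two. In place of the theorems of Hwang and Mok we then use a computation of Chern classes. Together with the integrality of $\chi(\sO_X)$, it shows that the minimal curves through a point sweep out a divisor of class $-K_X/n$. Theorem~\ref{t:KK} concludes.

\section{Notation and conventions}

A manifold is a smooth variety. When $p=0$, every non-zero integer counts as prime to $p$. Numerical equivalence is written $\equiv$. The bundle $\pi:\PP(\Omega_X)\to X$ parametrises tangent directions, and $\zeta$ is the class of its tautological quotient of $\pi^*\Omega_X$.

Throughout, $X$ is a Fano manifold of dimension $n$, and $L$ is the $\Q$-divisor $-K_X/\iota_X$. A \emph{line} (resp.\ a \emph{conic}) is a morphism $g:\PP^1\to X$ with $\deg g^*L=1$ (resp.\ $2$). Two points are \emph{collinear} if they lie on the image of a line. Every rational curve has $L$-degree at least one. Hence lines, and conics through two non-collinear points, are birational onto their images.

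We use the following facts, which hold in every characteristic.
\begin{enumerate}[(R1)]
\item The deformations of $g:\PP^1\to X$ that keep the images of $r$ points fixed have dimension at least $-\deg g^*K_X+n(1-r)$ \cite[II.1.7]{Kol96}.
\item The rational curves of $L$-degree less than $2$ are parametrised by finitely many normal projective varieties $\sK$, which we call \emph{families}. Each is the quotient by $\mathrm{PGL}_2$ of the normalisation of a component of $\Hom(\PP^1,X)$. It carries a $\PP^1$-bundle $q:\sU\to\sK$ and an evaluation morphism $\ev:\sU\to X$ (\cite{Mor79}, \cite[II.2]{Kol96}). We write $\psi=K_{\sU/\sK}$.
\item Two distinct points lie on only finitely many members of such a family. Any curve in the union of the members through a fixed point is numerically proportional to a member \cite[II.5.5, IV.3.13.3]{Kol96}.
\item If $g$ is free, that is, if $g^*T_X$ is nef, then $\Hom(\PP^1,X)$ is smooth at $[g]$. Thus a free member of $\sK$ corresponds to a single fibre of $q$. The morphism $\ev$ is smooth along that fibre, and a general member of $\sK$ avoids any given subset of codimension two \cite[II.3.5, II.3.7]{Kol96}.
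\end{enumerate}

\section{Preliminaries on pencils of lines and conics}

By a \emph{pencil} we mean a smooth projective surface $S$, a fibration $\varphi:S\to T$ with general fibre $F\simeq\PP^1$ over a smooth curve of any genus, and a morphism $f:S\to X$. The pencil \emph{moves} if $f(S)$ is a surface, or equivalently if $(f^*L)^2>0$. A section $c$ of $\varphi$ lies in the smooth locus of $\varphi$. So we have a map
\[
df_c:T_{S/T}|_c\longrightarrow f^*T_X|_c,
\qquad\text{where}\quad \deg T_{S/T}|_c=-K_{S/T}\cdot c=c^2 .
\]

\begin{lemma}\label{l:lines}
Consider a pencil in which $\varphi$ is a $\PP^1$-bundle, the fibres are lines, and $f$ contracts a section $s$. Put $\lambda=-s^2$. Then $\lambda\geq0$, and $\lambda>0$ if and only if the pencil moves. Every section $c\neq s$ satisfies
\[
f^*L\cdot c\geq\lambda
\qquad\text{and}\qquad
c^2=c\cdot s+f^*L\cdot c .
\]
\end{lemma}

\begin{proof}
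Intersecting with $s$ and $F$ gives $f^*L\equiv s+\lambda F$ and $K_{S/T}+s\equiv-f^*L$. In particular $(f^*L)^2=\lambda$. All the assertions follow.
\end{proof}

The next lemma is a variant of the three-point bend-and-break lemma of \cite{KK00}, and of the computations on conic bundles in \cite[\S2]{Miy04} and \cite[\S2]{DH17}.

\begin{lemma}\label{l:conics}
Let $T^\circ$ be a smooth curve and let $\PP^1\times T^\circ\to X$ be a morphism whose restrictions to the fibres over $T^\circ$ are conics. Suppose that it contracts two sections $s_1,s_2$ to non-collinear points $x_1,x_2$. Then it extends to a pencil with the following properties.
\begin{enumerate}[\rm(a)]
\item Every singular fibre is a reduced chain of rational curves. Its two ends are lines, one meeting $s_1$ and the other meeting $s_2$. The other components are contracted by $f$.
\item We have $s_1^2=s_2^2=-\lambda$, where $\lambda\geq0$, and $\lambda>0$ if and only if the pencil moves.
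\item Every section $c\neq s_1,s_2$ satisfies $f^*L\cdot c\geq\lambda$ and $c^2=c\cdot s_1+c\cdot s_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the smooth completion of $T^\circ$. Resolve the map $\PP^1\times T\dashrightarrow X$, and then blow down $(-1)$-curves in the fibres as long as they are contracted by $f$.

The image of a fibre is a cycle of rational curves of $L$-degree $2$ through $x_1$ and $x_2$. It is not supported on a single line. So at most two components of the fibre are not contracted, and they have multiplicity one. Consider a reducible fibre. We have $K_S\cdot F=-2$, and $K_S$ is non-negative on every component that is not a $(-1)$-curve. Therefore there are exactly two $(-1)$-curves $E,E'$, both are lines of multiplicity one, and all other components are $(-2)$-curves.

Since $E\cdot F=0$, the curve $E$ meets the rest of the fibre transversally in one point, on a component of multiplicity one. If that component is $E'$, then $(E+E')^2=0$ and the fibre is $E+E'$. Otherwise, blowing down $E$ gives a fibre with fewer components, again made of two $(-1)$-curves of multiplicity one and some $(-2)$-curves. By induction the fibre is a reduced chain with ends $E$ and $E'$. Neither $f(E)$ nor $f(E')$ contains both $x_1$ and $x_2$, so $s_1$ and $s_2$ meet different ends. This proves (a).

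The N\'eron--Severi group of $S$ is generated by $s_1$ and the components of the fibres. Putting $\lambda=-s_1^2$ and intersecting with these curves, we find
\[
f^*L\equiv s_1+s_2+\lambda F,\qquad K_{S/T}+s_1+s_2\equiv0 .
\]
Hence $s_2^2=-\lambda$ and $(f^*L)^2=2\lambda$, and (b) and (c) follow.
\end{proof}

We call $o\in\PP^1$ a \emph{cusp} of $g:\PP^1\to X$ if $dg$ vanishes at $o$. Let $H$ be a line bundle on $X$ such that $e=\deg g^*H$ is prime to $p$. For $z\neq o$, let $\sigma_z$ be a rational section of $g^*H$ with divisor $e\cdot z$. Near $o$, write $\sigma_z=u\cdot g^*\eta$, where $\eta$ is a local generator of $H$, and put
\[
\xi(z)=(du/u)(o)\in\Omega_{\PP^1,o}.
\]
This does not depend on $\eta$, because $o$ is a cusp. If $t$ is a coordinate on $\PP^1$ vanishing at $o$, we may take $\sigma_z=(1-t/z)^e\sigma_\infty$. Thus $\xi(z)=\xi(\infty)-ez^{-1}dt$, and $\xi$ vanishes at exactly one point.

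\begin{definition}
The point $z\neq o$ with $\xi(z)=0$ is the \emph{antipode} of the cusp $o$.
\end{definition}

The idea that a polarisation singles out a point on a cuspidal curve comes from Kebekus \cite{Keb02a}. We need it in the following form, which allows reducible fibres.

\begin{lemma}\label{l:antipode}
Consider a pencil such that $e=f^*H\cdot F$ is prime to $p$. Let $c\neq s$ be two sections with $df_c=0$ and $c^2>c\cdot s$. Then, on every smooth fibre on which $c$ and $s$ do not meet, $s$ passes through the antipode of the cusp given by $c$.
\end{lemma}

\begin{proof}
Choose a rational section $\sigma$ of $f^*H$ whose divisor is $es$ plus a vertical divisor. Near a point of $c$ the morphism $\varphi$ is smooth, so we can write $\sigma=u\,t^aw^e\cdot f^*\eta$. Here $u$ is a unit, $t$ is a local parameter on $T$, $w$ is a local equation of $s$, and $\eta$ is a local generator of $H$. The relative logarithmic derivative
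\[
\frac{d_{S/T}u}{u}+e\,\frac{d_{S/T}w}{w}
\]
is a local section of $\sO_S(K_{S/T}+s)$. Since $df_c=0$, its restriction to $c$ is independent of $\eta$. These restrictions therefore glue to a section of a line bundle of degree $c\cdot s-c^2<0$ on $c$, and this section vanishes. On a fibre as in the statement, its value is $\xi(s)$.
\end{proof}

\section{The main construction}

\subsection*{Set-up}
In this section $n\geq3$ and $\iota_X\geq n$. We begin with a standard dimension count.

\begin{lemma}\label{l:setup}
Let $\sK$ be a family of rational curves of anticanonical degree $n$ or $n+1$. Then $\ev$ is surjective, and $\dim\sK$ is $2n-3$ or $2n-2$. The members through any point $x$ cover a closed set whose irreducible components contain $x$ and have dimension at least $n-1$. Moreover $\rho(X)=1$.
\end{lemma}

\begin{proof}
By (R1) we have $\dim\sU\geq2n-2$. An irreducible component $W$ of a fibre of $\ev$ has dimension at least $\dim\sU-\dim\ev(\sU)$. By (R3) the corresponding curves sweep out a subset of $\ev(\sU)$ of dimension $\dim W+1$. Hence $\dim\sU\leq2\dim\ev(\sU)-1$, and the assertions on $\sK$ follow.

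If $\rho(X)\geq2$, the cone theorem \cite[III.1]{Kol96} provides two such families with non-proportional classes. Their loci through $x$ meet in dimension at least $n-2\geq1$, which contradicts (R3).
\end{proof}

For the rest of the section we assume that there is a line bundle $H$ whose degree $h$ on a line is prime to $p$. Then $H\equiv hL$. If $p\nmid\iota_X$, we may take $H=-K_X$.

\subsection*{Cusps of lines}
For a family of lines $\sK$, we denote by $\sC\subset\sU$ the closed set of cusps of the fibres of $q$.

\begin{lemma}\label{l:cusplines}
We have $\dim\sC\leq n-1$. If equality holds, the lines with a cusp cover $X$.
\end{lemma}

\begin{proof}
Let $W$ be a component of $\sC$. The variety $W\times_{\sK}\sU$ parametrises lines with a cusp $o$ and a further point $z$. It suffices to show that evaluation at $z$ is generically finite onto its image.

If it is not, then every point lies on a curve contracted by this evaluation. Take such a curve through a point where $z$ is neither $o$ nor its antipode. Its normalisation carries a pencil of lines, with a contracted section $s$ given by $z$ and a section $c\neq s$ given by $o$. The pencil moves, because a line has only finitely many cusps and finitely many points over a given point of $X$. By Lemma~\ref{l:lines} we have $c^2>c\cdot s$. This contradicts Lemma~\ref{l:antipode}.
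\end{proof}

Outside $\sC$, the surjection $\ev^*\Omega_X\to\Omega_{\sU/\sK}$ defines the \emph{tangent map}
\[
\tau:\sU\setminus\sC\longrightarrow\PP(\Omega_X),\qquad\tau^*\zeta=\psi .
\]
By Lemma~\ref{l:lines}, the class $\psi$ is positive on every curve in a fibre of $\ev$. So, as in \cite{Keb02a}, the map $\tau$ is finite over $X\setminus\ev(\sC)$. This open set is not empty by Lemma~\ref{l:cusplines}.

\subsection*{Positivity of the tangent bundle}
The next lemma is our substitute for generic smoothness. The device of mapping the normal bundle of a section to a quotient of $T_X$ appears in \cite[Lemma~3.9]{Miy04} and \cite[\S3]{DH17}. There a known quotient bounds the self-intersection of the section; we argue in the opposite direction.

\begin{lemma}\label{l:positive}
Let $\gamma:\PP^1\to X$ be a non-constant morphism with $\gamma(0)=x$. Let $\gamma^*T_X\to\sO_{\PP^1}(a)$ be a surjection, and let $\Pi\subset T_{X,x}$ be its kernel at $0$. Let $g:\PP^1\to X$ be a morphism with $g(1)=x$, whose derivative at $1$ does not lie in $\Pi$.
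\begin{enumerate}[\rm(a)]
\item If $g$ is a line in a family of dimension $2n-2$, then $a>0$.
\item If $g$ is a conic, and $g(0)$ and $g(\infty)$ are not collinear, then $a\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a variety $Y$ of deformations of $g$ with a marked point. In case (a), choose a point of the line with image $x'\neq x$, let $W$ be a component of $\ev^{-1}(x')$ through that point, and put $Y=W\times_{\sK}\sU$. In case (b), let $Y$ be a component through $[g]$ of the space of conics that agree with $g$ at $0$ and $\infty$; the marked point is $1$. In both cases $\dim Y\geq n$, and evaluation at the marked point is a morphism $Y\to X$.

As $X$ is smooth, $Y\times_X\PP^1$ is locally defined by $n$ equations in $Y\times\PP^1$. So it contains an irreducible curve through the point given by $(g,1)$ and $0$. Normalising and completing this curve, we obtain a pencil as in Lemma~\ref{l:lines} or Lemma~\ref{l:conics}. The marked point gives a section $c$, distinct from $s$, respectively from $s_1$ and $s_2$. There is a morphism $\nu:c\to\PP^1$ with $f|_c=\gamma\circ\nu$.

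Suppose that $\nu$ is constant. Then $f^*L\cdot c=0$, so $\lambda=0$ and the pencil does not move. All its members are then birational parametrisations of one curve, and the prescribed points of $X$ have finitely many preimages in the normalisation of that curve. This leaves only finitely many points of $Y$, which is absurd. Hence $\deg\nu>0$.

The composition of $df_c$ with the map to $\nu^*\sO_{\PP^1}(a)$ is non-zero at the point corresponding to $g$. Therefore $a\deg\nu\geq c^2$. In case (a) we have $c^2\geq f^*L\cdot c>0$, and in case (b) we have $c^2=c\cdot s_1+c\cdot s_2\geq0$.
\end{proof}

\begin{lemma}\label{l:Pn}
If a family of lines has dimension $2n-2$, then $\iota_X=n+1$ and $X\simeq\PP^n$.
\end{lemma}

\begin{proof}
Let $x\notin\ev(\sC)$. The fibre $\ev^{-1}(x)$ has dimension $n-1$, so $\tau$ maps it onto $\PP(\Omega_{X,x})$. By Lemma~\ref{l:positive}(a), the bundle $\gamma^*T_X$ is ample for every non-constant $\gamma:\PP^1\to X$ with $\gamma(0)=x$. For a line this bundle contains $T_{\PP^1}$, so its degree is at least $n+1$. Finally, a Fano manifold whose tangent bundle is ample on all rational curves through one point is a projective space, in any characteristic (\cite{Mor79}, \cite[V.3.2]{Kol96}).
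\end{proof}

\subsection*{Conics through two general points}
From now on $\iota_X=n$ and $p\neq2$. By Lemma~\ref{l:Pn} every family of lines has dimension $2n-3$. Hence the collinear pairs form a proper closed subset of $X\times X$. The degree $2h$ of $H$ on a conic is prime to $p$, so cusps of conics have antipodes.

\begin{lemma}\label{l:cuspconics}
For general $(x,y)\in X\times X$, no conic $g$ with $g(0)=x$ and $g(\infty)=y$ has a cusp at $0$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then the space of conics with a cusp at $0$ has an irreducible component $V$ such that the morphism $V\to X\times X$, $g\mapsto(g(0),g(\infty))$, is dominant. Choose $g_0\in V$ such that $g_0(0)$ and $g_0(\infty)$ are not collinear, and the fibre through $g_0$ has dimension $\dim V-2n$. These conditions hold on a dense open set, and $V$ is invariant under the connected group $\Aut(\PP^1,0)$. So we may also assume that $\infty$ is not the antipode of the cusp $0$ of $g_0$.

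The fibre of
\[
V\times\mathbb A^1\longrightarrow X\times X,\qquad(g,t)\longmapsto(g(t),g(\infty)),
\]
has dimension at least $\dim V+1-2n$ at $(g_0,0)$. It therefore contains an irreducible curve through $(g_0,0)$ that does not lie in $V\times\{0\}$. We apply Lemma~\ref{l:conics} to the normalisation of this curve, with the sections $s_1$, $s_2$ and $c$ given by $t$, $\infty$ and $0$. Then $df_c=0$, and $c$ meets $s_1$ without being equal to it. Hence
\[
c^2=c\cdot s_1+c\cdot s_2>c\cdot s_2 .
\]
By Lemma~\ref{l:antipode}, $\infty$ is the antipode of the cusp $0$ of $g_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:free}]
By Lemmas~\ref{l:cusplines} and~\ref{l:cuspconics} we may assume the following: $x$ and $y$ are not collinear, no line has a cusp over $x$, and no conic through $y$ has a cusp over $x$.

We first produce a conic through $x$ and $y$, as in \cite{KK00}. Let $D_x$ and $D_y$ be the unions of the lines through $x$ and through $y$. By Lemma~\ref{l:setup} they are ample divisors. They have no common component, since every component of $D_x$ contains $x$. Thus $D_x\cap D_y$ is non-empty of dimension $n-2$, and it contains neither $x$ nor $y$.

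Consider the plane curves $\{uv=tw^2\}$, $t\in\mathbb A^1$, and the relative scheme of morphisms from these curves to $X$ that send $[1:0:0]$ to $x$ and $[0:1:0]$ to $y$. Over $t=0$ there are morphisms whose restrictions to both components are lines. By (R3) they form a set of dimension $(n-2)+2=n$, which is open in the central fibre. At such a point the relative scheme has dimension at least $2n+n-2n+1=n+1$, by \cite[II.1.7]{Kol96}. So it has a point with $t\neq0$, which is the required conic.

(a) Let $V$ be a component of the space of conics with $g(0)=x$ and $g(\infty)=y$. As $\dim V\geq n$, it suffices to show that the derivative at $0$, a morphism $V\to T_{X,x}\setminus\{0\}$, has finite fibres. Suppose that a fibre contains a curve, and consider the associated pencil. It moves, because rescaling the parameter changes the derivative. Hence $s_1^2<0$. By our choice of $(x,y)$ and Lemma~\ref{l:conics}(a), the map
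\[
df_{s_1}:T_{S/T}|_{s_1}\longrightarrow T_{X,x}\otimes\sO_{s_1}
\]
vanishes nowhere. Its image lies in a fixed one-dimensional subspace of $T_{X,x}$. Thus $s_1^2=0$, a contradiction.

(b) Let $\gamma$, $a$ and $\Pi$ be as in Lemma~\ref{l:positive}. By (a) there is a conic $g$ with $g(0)=x$ and $g(\infty)=y$ whose derivative at $0$ is not in $\Pi$. For general $t$, the points $g(t)$ and $y$ are not collinear. After a reparametrisation, Lemma~\ref{l:positive}(b) gives $a\geq0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $n=1$ is empty, and a del Pezzo surface of pseudoindex $2$ is $\PP^1\times\PP^1$. So let $n\geq3$. By Theorem~\ref{t:KK} it is enough to find a Cartier divisor numerically equivalent to $L$.

Fix a family of lines $\sK$, so that $\dim\sU=2n-2$. The closure $\sV\subset\PP(\Omega_X)$ of the image of $\tau$ is a prime divisor dominating $X$. It is defined by a section
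\[
\Phi\in H^0(X,\Sym^d\Omega_X\otimes B),
\]
where $d\geq1$ and $B$ is a line bundle. We write $B\equiv\beta L$.

Put $\ell=\ev^*L$ and $\ell'=\ell+\psi$. The class $\ell+\ell'=2\ell+\psi$ has degree zero on the fibres of $q$, so it equals $q^*A$ for a $\Q$-Cartier class $A$ on $\sK$. Over a curve in $\sK$ we have $\psi^2=0$, so the degree of $A$ on the curve is that of $\ell^2$ on the ruled surface. Hence $A$ is positive on every curve.

Let $\mathcal E=q_*T_{\sU/\sK}$. The order of vanishing filters $q^*\mathcal E$ with quotients $T_{\sU/\sK}$, $\sO_{\sU}$ and $\Omega_{\sU/\sK}$. Therefore $q^*c_2(\mathcal E)=-\psi^2$, and
\begin{equation}\label{e:pullback}
\ell+\ell'=q^*A,\qquad 4\,\ell\ell'=q^*\bigl(A^2+c_2(\mathcal E)\bigr).
\end{equation}

\medskip\noindent
\emph{Step 1. We have $\beta=d$, and $\ev(\sC)$ has codimension at least two.}
By Proposition~\ref{p:free}(a) there is a conic $g$ with $\Phi(dg)\neq0$. This is a section of $\Omega_{\PP^1}^{\otimes d}\otimes g^*B$, which has degree $2\beta-2d$. So $\beta\geq d$.

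As $\dim\sK=2n-3$, formula \eqref{e:pullback} gives $(\ell\ell')^{n-1}=0$. Since $\ell^{n+1}=0$, this reads
\begin{equation}\label{e:zero}
\ell^{n-1}\psi^{n-1}+(n-1)\,\ell^n\psi^{n-2}=0 .
\end{equation}
Let $\mu:\tilde\sU\to\sU$ be the blow-up of the zero scheme of $\ev^*\Omega_X\to\Omega_{\sU/\sK}$. Let $G$ be its exceptional Cartier divisor, so that $\mu(G)=\sC$. Then $\tau$ extends to a generically finite morphism $\tilde\sU\to\sV$, say of degree $\delta$. Omitting pull-backs, we have $\zeta=\psi-G$ on $\tilde\sU$. In particular $\zeta$ is $\mu$-ample. Put
\[
\varepsilon=\ell^{n-1}\zeta^{n-2}\cdot G .
\]
A component $G'$ of $G$ contributes zero to $\varepsilon$ unless its image in $X$ is a divisor. In that case $\dim\mu(G')=n-1$ by Lemma~\ref{l:cusplines}. The contribution is then positive, because $\ell^{n-1}\cdot\mu(G')>0$ and $\zeta$ is $\mu$-ample. So $\varepsilon\geq0$, with equality exactly when $\ev(\sC)$ has codimension at least two.

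Since $\dim\sC\leq n-1$, we have $\ell^n\cdot G=\ell^{n-1}\psi\cdot G=0$. Thus \eqref{e:zero} becomes
\[
-\varepsilon=\ell^{n-1}\zeta^{n-1}+(n-1)\,\ell^n\zeta^{n-2}.
\]
On $\PP(\Omega_X)$ we have $\zeta^{n-1}L^n=(L^n)$ and $\zeta^nL^{n-1}=K_X\cdot L^{n-1}=-n(L^n)$. Hence
\[
-\varepsilon=\delta\,(d\zeta+\beta L)\bigl(L^{n-1}\zeta^{n-1}+(n-1)L^n\zeta^{n-2}\bigr)=\delta\,(L^n)\,(\beta-d).
\]
It follows that $\beta=d$ and $\varepsilon=0$.

\medskip\noindent
\emph{Step 2. We have $d\leq2$.}
By Proposition~\ref{p:free}(b) and (R4), the morphism $\ev$ is smooth over a dense open subset of $X$. So the function field of $\sU$ is separable over that of $X$. The same then holds for the function field of $\sV$, that is, $\sV\to X$ is generically smooth. For a general line $g$ in $\sK$, the fibre derivative of $\Phi$ at $dg$ is therefore a non-zero map
\[
g^*T_X\longrightarrow\Omega_{\PP^1}^{\otimes(d-1)}\otimes g^*B\simeq\sO_{\PP^1}(2-d).
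\]
As $g$ is free, $d\leq2$. If $d=1$, then $B\equiv L$ and there is nothing more to prove. We assume from now on that $d=2$.

\medskip\noindent
\emph{Step 3. The map $\tau$ is birational onto $\sV$.}
Let $g$ be a general line in $\sK$, and let $l\subset\sU$ be the corresponding fibre of $q$. By Step~1 and (R4), the image of $g$ avoids $\ev(\sC)$. So $g$ is an immersion, and $\tau$ is finite over a neighbourhood of its image.

Let $\sO_{\PP^1}(a)\subset g^*T_X$ be a subbundle with $a\geq2$, and let $R\subset\PP(\Omega_X)$ be the curve that it defines. The restriction of $\Phi$ to this subbundle is a section of $\sO_{\PP^1}(2-2a)$, so $R\subset\sV$. Moreover $(\zeta+2L)\cdot R=2-a\leq0$. If $R'\subset\sU$ is an irreducible curve mapping onto $R$, we get $q^*A\cdot R'\leq0$. Hence $R'$ is a fibre of $q$. It has the same image in $X$ as $l$, so $R'=l$ by (R4).

This has two consequences. First, $T_{\PP^1}$ is the only line subbundle of $g^*T_X$ of degree at least $2$. So it is a direct summand, and the normal bundle $N$ of $g$ satisfies $H^0(N(-2))=0$. At a point $o\in l$, the differential of $\tau$ along the fibre of $\ev$ is the restriction map $H^0(N(-o))\to N(-o)|_o$, which is thus injective. Hence $\tau$ is generically \'etale onto $\sV$.

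Second, $l$ is the only curve mapping onto $\tau(l)$. For general $u\in l$, the map $\tau$ is \'etale over a neighbourhood of $\tau(u)$. So every point of $\tau^{-1}(\tau(u))$ lies on a curve mapping onto $\tau(l)$, hence on $l$. As $g$ is birational onto its image, that point is $u$. This proves the claim.

\medskip\noindent
\emph{Step 4. The morphism $\sV\to X$ is smooth, and $\tau:\sU\to\sV$ is an isomorphism.}
For general $x$ the quadric $\sV_x$ is reduced by Step~2. By Step~3 its normalisation is $\ev^{-1}(x)$, which is smooth. A quadric of rank at least $3$ is normal. So the generic rank of $\Phi$ is $2$ or $n$.

Suppose that it is $2$. Then $\Phi$ splits over a separable quadratic extension of the function field of $X$, and this extension is contained in the function field of $\sV$. Let $X'$ be the normalisation of $X$ in it. Since $\sU$ is normal, $\ev$ factors through $X'$. A component $\Delta$ of the branch divisor of $X'\to X$ would be ample, so it would meet a free line. As $\ev$ is smooth along that line, $\ev^*\Delta$ would have a component of multiplicity one dominating $\Delta$. This is impossible, because $X'\to X$ has ramification index two over $\Delta$.

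By purity, $X'\to X$ is therefore \'etale. Then $X'$ is a Fano manifold of pseudoindex at least $n$, so $\rho(X')=1$ by Lemma~\ref{l:setup}. The preimage of $\sV$ in $\PP(\Omega_{X'})$ consists of two divisors exchanged by the involution. Each is thus numerically equivalent to $\zeta+L$, so on $X'$ the class $L$ is that of a Cartier divisor. By Theorem~\ref{t:KK}, $X'$ is a quadric. But then $1=\chi(\sO_{X'})=2\chi(\sO_X)$, which is absurd.

So $\Phi$ has generic rank $n$. Its discriminant is a non-zero section of $\omega_X^{\otimes2}\otimes B^{\otimes n}\equiv0$, and hence vanishes nowhere. Thus $\sV\to X$ is smooth and $T_X\simeq\Omega_X\otimes B$.

We claim that $\sC$ is empty. Choose locally on $X$ a frame of $T_X$ whose last vector is not isotropic for $\Phi$. An isotropic vector is zero as soon as its first $n-1$ coordinates are. The tangent vectors to the lines in $\sK$ are isotropic, so the set $\sC$ is locally defined by $n-1$ equations. If it is not empty, it has dimension at least $n-1$. By Lemma~\ref{l:cusplines} and Proposition~\ref{p:free}(b), there is then a free line $g$ with a cusp. Since $g^*T_X\simeq g^*\Omega_X\otimes\sO_{\PP^1}(2)$, all the summands of $g^*T_X$ have degree at most $2$. But $dg$ gives a non-zero map $\sO_{\PP^1}(3)\to g^*T_X$, a contradiction.

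Hence $\tau$ is a finite birational morphism onto the smooth variety $\sV$, and so an isomorphism.

\medskip\noindent
\emph{Step 5. We have $(L^n)\geq2$.}
We compute with rational cycles modulo numerical equivalence. By \eqref{e:pullback}, the symmetric polynomials $m_j=\sum_{i=0}^j\ell^i\ell'^{\,j-i}$ are pulled back from $\sK$. Applying $q_*$ to the identity
\[
0=\ell^{n+1}=\ell\,m_n-\ell\ell'\,m_{n-1},
\]
we find $m_n=0$. Now identify $\sU$ with $\sV\equiv2(\zeta+L)$, and push this relation forward to $\PP(\Omega_X)$. We see that $\zeta$ is a root of the monic polynomial
\[
M(t)=(t+L)\sum_{i=0}^nL^i(t+L)^{n-i}.
\]
By the projective bundle formula, $M(t)=(t+\alpha)\sum_i c_i(T_X)\,t^{n-i}$ for some divisor class $\alpha$ on $X$. On the other hand $tM(t)=(t+L)^{n+2}$, because $L^{n+1}=0$. Comparing coefficients gives $\alpha=(n+2)L-c_1(T_X)=2L$. Setting $t=1$, we obtain
\[
c(T_X)=\frac{(1+L)^{n+2}}{1+2L}.
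\]
The same formula holds on $Q^n$, where $(L^n)=2$ and $\chi(\sO_{Q^n})=1$. So the Hirzebruch--Riemann--Roch theorem gives $\chi(\sO_X)=(L^n)/2$. This is a positive integer, whence $(L^n)\geq2$.

\medskip\noindent
\emph{Step 6. Conclusion.}
Fix $x\in X$, and let $Y=\sV_x\times_{\sK}\sU$ be the $\PP^1$-bundle of the lines through $x$, over the quadric $\sV_x$ of dimension $n-2$. Its diagonal section $s$ is contracted to $x$ and has normal class $-\zeta$. So the pull-back of $L$ to $Y$ is $\ell\equiv s+\zeta$, where $\zeta$ comes from $\sV_x$. As $\ell\cdot s=0$, we get
\[
\ell^{n-1}=\ell\,\zeta^{n-2}=2 .
\]
The push-forward of $[Y]$ to $X$ is therefore a Cartier divisor $D$ with $D\cdot L^{n-1}=2$. Write $D\equiv mL$. Then $m$ is an integer, being the degree of $D$ on a line, and $m(L^n)=2$. By Step~5 we have $m=1$. Thus $-K_X\equiv nD$, and $X\simeq Q^n$ by Theorem~\ref{t:KK}.
\end{proof}

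\begin{proof}[Proof of Corollary~\ref{c:main}]
For $n\leq2$ the statement is classical. Since $n(n+1)$ is even, $p\neq2$. If $\iota_X=n$, we apply Theorem~\ref{t:main}. If $\iota_X=n+1$, every family of lines has dimension $2n-2$ by (R1) and Lemma~\ref{l:setup}, and we apply Lemma~\ref{l:Pn} with $H=-K_X$.
\end{proof}

\begin{remark}\label{r:open}
Over $\mathbb C$, the formula $\sV\equiv d(\zeta+L)$ and the resulting bound $d\leq2$ are due to Dedieu and H\"oring, who obtain them by other arguments. The birationality in Step~3 is then a special case of \cite{HM04}. Neither paper is used in our proof.

The hypothesis on $p$ serves to define antipodes on lines and conics, and to handle quadratic forms in Step~4. Two cases of pseudoindex $n$ are not settled here: $p=2$, and odd $p$ dividing the degree of every line bundle on the minimal curves, which forces $p\mid n$. When $p$ divides the degree $e$, the covector $\xi(z)$ does not depend on $z$, and our argument no longer excludes cusps at a general point. We know of no counterexample in either case.
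\end{remark}

Our last example, which is classical, shows that a line bundle of degree prime to $p$ does not by itself make the minimal curves free. Proposition~\ref{p:free}(b) does depend on the size of the pseudoindex.

\begin{example}\label{e:fermat}
Let $p$ be odd and $n\geq p+1$, and let $X\subset\PP^{n+1}$ be the hypersurface $\sum x_i^{p+1}=0$. It is a Fano manifold with $-K_X=\sO_X(n+1-p)$. The line joining $x\in X$ to a point $y$ lies on $X$ if and only if
\[
\sum x_i^py_i=\sum x_iy_i^p=\sum y_i^{p+1}=0 .
\]
So the space of lines on $X$ through $x$ is not empty, and all its components have dimension at least $n-3$. At a free line its dimension would be $n-1-p<n-3$. Thus $X$ is covered by lines, on which $\sO_X(1)$ has degree one, and none of them is free.
\end{example}

\end{document}
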